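\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Phase transitions for backoff protocols with queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies $n$ stations that queue their messages and share a slotted channel by means of a backoff protocol. The main tool is an observable of the backoff counter whose drift is affine in the activity of the other stations and essentially free of the station's own sending rate. We prove that the maximum stable throughput of exponential backoff with base $r$ equals $1/r$ for every $n\ge2$. For two stations we find the stability region up to its boundary, a problem that goes back to Goodman, Greenberg, Madras and March. In particular, binary exponential backoff with two equally loaded stations has two phase transitions: the mean backlog becomes infinite at total load $(7-\sqrt{17})/8$, and positive recurrence is lost at load $1/2$. Finally, we show that a regular protocol is stable for all $n$ and all loads below one if and only if its backoff is superlinear and subexponential.
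\end{abstract}

\noindent
\textbf{Keywords:} exponential backoff, multiple-access channel, interacting queues, stability region, phase transition, Lyapunov function

\tableofcontents

\section{Introduction}

\subsection{Backoff protocols and their stability}

A backoff protocol lets several stations share a channel without coordination. A station whose message has collided $b$ times sends it again with probability $p_b$ in each time slot. The choice $p_b=2^{-b}$, called \textit{binary exponential backoff}, goes back to the design of Ethernet \cite{MB}. The basic question is how much traffic such a protocol can carry.

Three kinds of models have been studied. In \textit{queue-free models}, every message belongs to a new station. Aldous \cite{Aldous} proved that binary exponential backoff is then unstable at every positive arrival rate, and Goldberg and Lapinskas \cite{GL} recently extended this to all backoff protocols. In \textit{saturated models}, finitely many stations have an unlimited supply of messages, so that only their counters evolve; see \cite{BB,CMB}.

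We are concerned with \textit{models with queues}, in which $n$ stations receive messages at a total rate $\lambda$ and store them. Goodman, Greenberg, Madras and March \cite{GGMM} proved that binary exponential backoff is stable when $\lambda$ is small enough in terms of $n$. For equal arrival rates, Al-Ammal, Goldberg and MacKenzie \cite{AGM} improved their bound to order $n^{-3/4-\delta}$. In the other direction, H{\aa}stad, Leighton and Rogoff \cite{HLR} proved instability for equal rates when $\lambda\ge\lambda_0+1/(4n-2)$, where $\lambda_0\approx0.567$, and for any $\lambda>1/2$ when $n$ is large. They also showed that the polynomial protocol $p_b=(b+1)^{-\alpha}$ is stable for all $n$ and all $\lambda<1$ if $\alpha>1$, but not if $\alpha\le1$.

These works leave two questions. The first is to find the threshold of exponential backoff. To our knowledge it has not been established for any $n\ge2$. For two equally loaded stations, the case examined in detail in \cite{GGMM}, the rigorous bounds are $0.3$ and about $0.734$, while Borgonovo and Cesana \cite{BC} proposed the value $0.6096$ by an argument that bypasses the Markov chain. The second question is which protocols, besides the polynomial ones, can use the full channel.

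\subsection{Approach and main contribution}

Our starting point is an idea of Altamirano, Cortez, Jonckheere and Leskel\"a \cite{ACJL}. They study neurons that fire at a state-dependent rate and are then reset. They find an exponential observable of the potential for which the terms containing this rate cancel. What remains is an equation that is affine in the activity of the network, and an exact reproduction number can be read from it.

A station also acts at a state-dependent rate and is reset when it succeeds. We use the observable of its counter that produces the analogous cancellation. The activity of the other stations then enters the drift of this observable and the drift of the backlog in an affine way. One combination of the two eliminates it, and leaves the reproduction number $\theta=r\lambda$, where $r$ is the base of the backoff. This gives the following results.
\begin{itemize}
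\item For every $n\ge2$, the maximum stable throughput is $1/r$ (Theorem~\ref{thm:max}).
\item Two stations are stable if $\theta<1$ and unstable if $\theta>1$ (Theorem~\ref{thm:two}). For binary exponential backoff, a second explicit number decides whether their mean backlog is finite (Theorem~\ref{thm:mean}).
\item A regular protocol can use the full channel if and only if it is superlinear and subexponential (Theorem~\ref{thm:full} and Corollary~\ref{cor:class}).
\end{itemize}

Two ingredients have clear antecedents. Potential functions built from the queue lengths and the quantities $2^{b}$ appear in \cite{HLR,AGM}. The observation that one station can capture the channel is the basis of the stability proof in \cite{HLR}. We obtain sharp constants by taking the maximum of the observable over the stations in the instability proof, and by reducing the effect of capture to a bounded correction term.

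Section~\ref{sec:model} describes the model and the observable. Section~\ref{sec:results} states the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:future} lists what we leave open.

\section{Model description}
\label{sec:model}

The model has the following parameters:
\begin{itemize}
\item the number of stations $n\ge2$,
\item arrival rates $\lambda_1,\dots,\lambda_n\in(0,1)$, with total load $\lambda=\sum_i\lambda_i$,
\item a send sequence $1=p_0>p_1\ge p_2\ge\dots>0$.
\end{itemize}

\subsection{Definition as a Markov chain}

Station $i$ has a queue length $q_i\ge0$ and a \textit{level} $b_i\ge0$, with $b_i=0$ whenever $q_i=0$. At the start of each slot, it receives a message with probability $\lambda_i$. If its queue is then nonempty, it sends with probability $p_{b_i}$. All these choices are independent. If exactly one station sends, the slot is a \textit{success}: its message leaves and its level is reset to $0$. If several send, the slot is a \textit{collision}, and each sender increases its level by one. Otherwise the slot is \textit{idle}.

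Let $X_t$ be the vector of queue lengths and levels after $t$ slots, and let $\cX$ be the set of states that can be reached from the empty state. Every state leads to the empty state, so the chain is irreducible and aperiodic on $\cX$. The \textit{backlog} is $Q=\sum_iq_i$. The system is \textit{stable} if the chain is positive recurrent. It is \textit{strongly stable} if, in addition, $\E_\pi[Q]<\infty$ under the stationary law $\pi$. The first notion is that of \cite{GGMM,AGM}, and the second corresponds to that of \cite{HLR}.

We write $P$ for the transition operator and $\Delta F=PF-F$ for the drift of a function $F$. In a given state, $\sigma_i$ denotes the probability that station $i$ sends in the next slot. Thus $\sigma_i=p_{b_i}$ if $q_i>0$, and $\sigma_i=\lambda_i$ otherwise. The activity seen by station $i$ is
\[
\gamma_i=1-\prod_{j\ne i}(1-\sigma_j).
\]
The probabilities of a success, a collision and an idle slot are denoted by $s$, $\chi$ and $\iota$.

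\subsection{The observable}

Define
\[
h(b)=\sum_{k<b}\frac1{p_k},\qquad \rho_b=p_b\,h(b),\qquad h_i=h(b_i).
\]
For binary exponential backoff, $h(b)=2^b-1$. A collision raises $h_i$ by $1/p_{b_i}$, which cancels the sending probability. Hence
\begin{equation}
\label{eq:drift}
\Delta Q=\lambda-s,
\qquad
\Delta h_i=
\begin{cases}
\gamma_i-(1-\gamma_i)\rho_{b_i},& q_i>0,\\
\lambda_i\gamma_i,& q_i=0.
\end{cases}
\end{equation}
We say that the protocol has \textit{base} $r\in[1,\infty)$ if $h(b+1)/h(b)\to r$. This holds whenever $p_b/p_{b+1}\to r$, and it is equivalent to
\begin{equation}
\label{eq:rho}
\rho_b\to\frac1{r-1}\in(0,\infty].
\end{equation}
If $r>1$, then $p_b$ decays exponentially, and at high levels $(r-1)\Delta h_i$ is close to $r\gamma_i-1$.

\section{Main results}
\label{sec:results}

\subsection{Maximum throughput of exponential backoff}

For a protocol with base $r$, define the reproduction number
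\[
\theta=r\lambda.
\]

\begin{theorem}[Maximum throughput]
\label{thm:max}
Let $n\ge2$, and assume that the protocol has base $r>1$.
\begin{enumerate}
\item[(i)] If $\theta>1$, then the system is unstable.
\item[(ii)] For every $\lambda_1<1/r$ there is $\varepsilon>0$ such that the system is stable whenever $\lambda_2,\dots,\lambda_n\le\varepsilon$.
\end{enumerate}
Consequently, the supremum of the total load over all stable rate vectors is $1/r$.
\end{theorem}

For binary exponential backoff, part (i) replaces the bound $\lambda_0+1/(4n-2)$ of \cite{HLR} by $1/2$, for every $n$ and for arbitrary rates. Part (ii) is in the spirit of the two-station results of \cite{GGMM}, and it serves to show that the constant is optimal.

\subsection{Phase transitions for two stations}

With two stations, the bound of Theorem~\ref{thm:max} is attained however the load is divided.

\begin{theorem}[Stability region]
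\label{thm:two}
Let $n=2$, and assume that the protocol has base $r>1$. The system is stable if $\theta<1$ and unstable if $\theta>1$.
\end{theorem}

Here is an informal explanation. When the backlog is large, the stations capture the channel in turn. During a capture of length $L$ by station $1$, the observable $h_2$ grows by $L$ on average. Station $2$ then stays silent for a mean time $L(r-1)/(1-r\lambda_1)$, after which it sends everything it has accumulated. Over a full cycle, the mean capture length is multiplied by
\[
\frac{r^2\lambda_1\lambda_2}{(1-r\lambda_1)(1-r\lambda_2)},
\]
and this is less than one exactly when $\theta<1$.

The second moment of the same cycle decides strong stability. Put
\[
\phi(a)=\frac{2a^2(3-4a)}{(1-a)(1-2a)(1-4a)}\quad\text{for }0<a<\tfrac14,
\qquad
\phi(a)=\infty\quad\text{for }a\ge\tfrac14,
\]
and let $\Theta=\phi(\lambda_1)\phi(\lambda_2)$.

\begin{theorem}[Mean backlog]
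\label{thm:mean}
Let $n=2$ and $p_b=2^{-b}$. The system is strongly stable if $\Theta<1$, and it is not strongly stable if $\Theta>1$.
\end{theorem}

For $a<1/4$, the inequality $\phi(a)<1$ reduces to $8a^2-7a+1>0$. We obtain the following picture.

\begin{corollary}
\label{cor:equal}
Let $n=2$, $p_b=2^{-b}$ and $\lambda_1=\lambda_2=\lambda/2$. Put $\lambda_*=(7-\sqrt{17})/8\approx0.3596$.
\begin{itemize}
\item If $\lambda<\lambda_*$, the system is stable and its mean backlog is finite.
\item If $\lambda_*<\lambda<1/2$, the system is stable and its mean backlog is infinite.
\item If $\lambda>1/2$, the system is unstable.
\end{itemize}
\end{corollary}

\begin{remark}
In particular, the value $0.6096$ of \cite{BC} is not the threshold for either notion of stability. Our results do not exclude that it describes a weaker property, such as recurrence.
\end{remark}

\subsection{Protocols that use the full channel}

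Call a protocol \textit{universally stable} if the system is stable for every $n\ge2$ and all arrival rates with $\lambda<1$. By Theorem~\ref{thm:max}, this fails when $r>1$. The next result treats slower backoff. It involves the condition
\begin{equation}
\label{eq:S}
\liminf_{b\to\infty}\frac{1}{\log b}\sum_{k<b}p_k=0,
\end{equation}
which holds if $b\,p_b\to0$, and in particular if $r>1$. It implies that $p_b\to0$.

\begin{theorem}[Full load]
\label{thm:full}
\leavevmode
\begin{enumerate}
\item[(i)] If the protocol has base $r=1$ and satisfies \eqref{eq:S}, then the system is strongly stable for every $n\ge2$ and all rates with $\lambda<1$.
\item[(ii)] If $\liminf_b b\,p_b>0$, then for every large enough $n$ there is $\lambda<1$ such that the system with rates $\lambda_i=\lambda/n$ is unstable.
\end{enumerate}
\end{theorem}

Call a protocol \textit{regular} if it has a base and $b\,p_b$ has a limit in $[0,\infty]$. Theorems~\ref{thm:max} and~\ref{thm:full} give a classification.

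\begin{corollary}
\label{cor:class}
A regular protocol is universally stable if and only if $r=1$ and $b\,p_b\to0$.
\end{corollary}

This contains the polynomial protocols of \cite{HLR}. It also covers $p_b=2^{-b/\log(b+3)}$, which is almost exponential, and $p_b=1/(1+b\log\log(b+16))$, which is not summable.

\section{Proofs}
\label{sec:proofs}

Every state has finitely many successors, so all drifts are finite. We use Foster's criterion in the following form \cite{MT}: if $L$ is bounded below and $\Delta L\le-f$ outside a finite set, where $\inf f>0$, then the system is stable and $\E_\pi[f]<\infty$. We write $\cT$ for the first positive time at which the system is empty.

For an integer $b^*\ge1$, put
\[
\cK=\cK(b^*)=\{x\in\cX:\ \max_i b_i\le b^*\}.
\]
This set is infinite. The identity \eqref{eq:drift} is useful outside $\cK$, and our first task is to show that the time spent inside $\cK$ is negligible.

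\subsection{Capture of the channel}

\begin{lemma}
\label{lem:capture}
Assume \eqref{eq:S}. For all $b^*\ge1$ and $\varepsilon>0$, there is a bounded function $g\ge0$ on $\cX$ such that $\Delta g\le\varepsilon-\one_{\cK}$ outside a finite set.
\end{lemma}

\begin{proof}
It suffices to find $T$ such that
\begin{equation}
\label{eq:occupation}
\sum_{t<T}\PP_x(X_t\in\cK)\le\varepsilon T
\end{equation}
for all $x$ outside a finite set. Indeed, the function $g=\frac1T\sum_{t<T}(T-1-t)P^t\one_\cK$ satisfies $\Delta g=\frac1T\sum_{t<T}P^t\one_\cK-\one_\cK$. Fix $\ell>b^*$ with $np_\ell\le p_1/2$.

\medskip\noindent
\textit{Step 1: captures have infinite mean length.}
Suppose that station $j$ has level $0$ and an unlimited queue, and that all other stations have level $\ell$. Let $D$ be the number of slots before the first one in which another station sends while $b_j\ge1$. During these $D$ slots we have $b_j\le1$ and no other station succeeds, so the chain stays outside $\cK$.

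Up to that time, the levels of the other stations evolve as independent pure-birth chains, which we continue forever. Call a slot a \textit{round} if one of these chains moves. Let $f_m=\sum_{i\ne j}p_{b_i}\le p_1/2$ be evaluated after the $m$-th round. Given the successive level vectors, the gaps between rounds are independent, and the gap after round $m$ is geometric with parameter at most $f_m$. After each round, station $j$ returns to level $0$ in a geometric time with mean $1/p_1$, unless another round comes before or at that time. This exception has probability at most $f_m/p_1$. By Jensen's inequality,
\[
\PP(D\ge M)\ge\E\prod_{m=1}^M\Big(1-\frac{f_m}{p_1}\Big)\ge\exp\Big(-\frac2{p_1}\sum_{m=1}^M\E[f_m]\Big).
\]
Let $S(b)=\sum_{k<b}p_k$. In round $m+1$, station $i$ sends with conditional probability at least $p_{b_i}/f_m$. Hence $\sum_{i\ne j}S(b_i)$ increases in conditional mean by at least $\sum_{i\ne j}p_{b_i}^2/f_m\ge f_m/n$. It follows that $\sum_{m\le M}\E[f_m]\le n^2S(\ell+M+1)$, and therefore
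\[
\E[D]\ge M\exp\big(-2n^2S(\ell+M+1)/p_1\big).
\]
By \eqref{eq:S}, the right side is unbounded in $M$. Thus $\E[D]=\infty$.

\medskip\noindent
\textit{Step 2: a capture can start from any state of $\cK$.}
Take a state in $\cK$ with $q_j\ge1$, and consider the following scenario. As long as some station $i\ne j$ has level below $\ell$, all such stations send, receiving a message first if necessary. Station $j$ sends with them, and the remaining stations are silent. Once all other stations have level $\ell$, station $j$ sends alone. The scenario takes at most $\ell+1$ slots, ends with the levels of Step~1, and has probability at least some $c>0$ that does not depend on the state.

\medskip\noindent
\textit{Step 3: counting visits.}
Choose $M$ with $c\,\E[\min(D,M)]\ge2(\ell+1)/\varepsilon$, and put $T=M+\ell$. Suppose first that $q_j>2T$ in the initial state $x$, for some $j$. If $t<T$, $X_t\in\cK$, and the scenario occurs from time $t$ to time $t'$, let $J_t=\{t',\dots,t'+\min(D,M)\}$, where $D$ refers to the capture that starts at $t'$. Otherwise let $J_t$ be empty.

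All these sets lie in $[1,2T]$. If $u\in J_t$, then the last visit to $\cK$ before $u$ lies in $[t,t+\ell]$, so $u$ belongs to at most $\ell+1$ of the sets. Taking expectations,
\[
c\,\E[\min(D,M)]\sum_{t<T}\PP_x(X_t\in\cK)\le2T(\ell+1),
\]
which gives \eqref{eq:occupation}.

Suppose next that some station has initial level $b>b^*$ with $Tp_b\le\varepsilon$. It is silent for $T$ slots with probability at least $1-\varepsilon$, and \eqref{eq:occupation} holds again. Only finitely many states are covered by neither case.
\end{proof}

\subsection{Maximum throughput (Theorem~\ref{thm:max})}

\begin{proof}[Proof of Theorem~\ref{thm:max}(i)]
Let
\[
V=rQ+(r-1)\max_ih_i.
\]
Since $\rho_b$ is bounded, there is $C$ such that $\E_x|V(X_1)-V(x)|\le C$ for all $x$. Put $\varepsilon=(\theta-1)/2$. Choose $b^*$ such that $(r-1)\rho_b\le1+\varepsilon$ and $rp_b\le\varepsilon$ for all $b>b^*$.

Outside $\cK$, let $j$ be a station of maximal level. The drift of $\max_ih_i$ is at least $\Delta h_j$, and $(r-1)\Delta h_j\ge r\gamma_j-1-\varepsilon$ by \eqref{eq:drift}. A success requires that somebody sends, so $s\le\gamma_j+p_{b_j}$. The activity $\gamma_j$ cancels:
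\[
\Delta V\ge r(\lambda-\gamma_j-p_{b_j})+r\gamma_j-1-\varepsilon\ge\theta-1-2\varepsilon=0.
\]
If we choose $b^*$ with $\varepsilon/2$ in place of $\varepsilon$, the same computation gives $\Delta V\ge\varepsilon$ outside $\cK$. Then $\Delta V\ge\varepsilon-(C+\varepsilon)\one_\cK$ everywhere. By Lemma~\ref{lem:capture}, there is a bounded $g$ such that $L=V-(C+\varepsilon)g$ has nonnegative drift outside a finite set $\mathcal F$, which we take to contain the empty state.

If the system were stable, the hitting time of $\mathcal F$ would have finite mean from every $x\in\cX$. The conditional mean absolute increments of $L$ are bounded, so optional stopping would give $L(x)\le\max_{\mathcal F}L$. This is impossible, because $Q$ is unbounded on $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}(ii)]
Let $\zeta=\sum_{j\ge2}\sigma_j$, so that $\gamma_1\le\zeta$. In this proof, the constants $c,\delta>0$ and $C$ depend only on $n$, $\lambda_1$ and the protocol. Put $\underline\rho=\inf_{b\ge1}\rho_b>0$. By considering the cases $q_1=0$, $q_1>0=b_1$ and $b_1\ge1$ in \eqref{eq:drift}, we find that
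\[
\Delta\big(q_1+h_1/\underline\rho\big)\le-(1-\lambda_1)\one_{\{q_1>0\}}+C\zeta.
\]

Since $r\lambda_1<1$, there are $\delta$ and $b^*$ with $\lambda_1-(1-\lambda_1)\rho_b\le-\delta$ for all $b>b^*$. Let $j\ge2$. We always have $\Delta h_j\le1$, and $\Delta h_j\le\zeta$ if $q_j=0$. If $q_1=0$ and $q_j>0$, then $\Delta h_j\le-\delta+C\zeta$. For $b_j>b^*$ this follows from $\gamma_j\le\lambda_1+\zeta$, and for $b_j\le b^*$ it follows from $\zeta\ge p_{b^*}$. Hence
\[
V=q_1+\frac{h_1}{\underline\rho}+\frac{1-\lambda_1}{2n}\sum_{j\ge2}h_j
\]
satisfies $\Delta V\le-c+C\zeta$ in every nonempty state.

To absorb the last term, let $\Psi=\sum_{j\ge2}\big((m+1)q_j-\min(b_j,m)\big)$ for an integer $m$. A send by a station $j\ge2$ never increases $\Psi$, and it decreases $\Psi$ by at least one if $b_j<m$. Therefore
\[
\Delta\Psi\le n(m+1)\varepsilon+np_m-\zeta.
\]
Choosing $m$ large and then $\varepsilon$ small, we get $\Delta(V+C\Psi)\le-c/2$ in every nonempty state. Foster's criterion applies.
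\end{proof}

\subsection{Stability region for two stations (Theorem~\ref{thm:two})}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Theorem~\ref{thm:max}, it remains to treat $\theta<1$. Let $U=rQ+(r-1)(h_1+h_2)$ and $\varepsilon=(1-\theta)/(4r)$. Choose $b^*$ such that $p_b\le\varepsilon$ and $(r-1)\rho_b\ge1-\varepsilon$ for all $b>b^*$.

Suppose that $b_j>b^*$, and let $i$ be the other station. Then $\gamma_j=\sigma_i$ and $\gamma_i\le\varepsilon$. By \eqref{eq:drift},
\[
\Delta Q\le\lambda-\sigma_i+\varepsilon,
\qquad
(r-1)\Delta h_j\le r\sigma_i-1+\varepsilon,
\qquad
\Delta h_i\le\varepsilon.
\]
The activity $\sigma_i$ cancels, and $\Delta U\le\theta-1+2r\varepsilon=-(1-\theta)/2$ outside $\cK$. In every state, $\Delta U\le4r$. By Lemma~\ref{lem:capture}, there is a bounded $g$ such that $\Delta\big(U+(4r+1)g\big)\le-(1-\theta)/4$ outside a finite set. Foster's criterion applies.
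\end{proof}

\subsection{Mean backlog for two stations (Theorem~\ref{thm:mean})}

Here $h_i=2^{b_i}-1$. Write $|x|=Q+h_1+h_2$. In one slot each $q_i$ changes by at most one, and the mean absolute change of each $h_i$ is at most one.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
If $\Theta<1$, both rates are below $1/4$. If $\Theta>1$, we may assume that $\lambda\le1/2$, by Theorem~\ref{thm:max}. So in both cases $\lambda_i<1/2$. Put $\omega=1$ if $\Theta<1$, and $\omega=-1$ if $\Theta>1$. Define
\[
m_i=\frac1{1-2\lambda_i},
\qquad
v_i=\frac{2m_i}{1-4\lambda_i},
\qquad
\phi_i=\frac{\lambda_i^2}{(1-\lambda_i)^2}\Big(1+2m_i+\frac32v_i\Big).
\]
For $\lambda_i<1/4$, a direct computation gives $\phi_i=\phi(\lambda_i)$. If $\lambda_i\ge1/4$, we instead take $v_i>0$ so large that $\phi_1\phi_2>1$. For $\{i,j\}=\{1,2\}$, the positive numbers $a_j=\phi_j(1+\phi_i)/|1-\phi_1\phi_2|$ satisfy
\begin{equation}
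\label{eq:match}
a_i=\phi_i(a_j+\omega).
\end{equation}
Put $A_j=a_j/\lambda_j^2$. We will construct a function $L$ with drift at most $-|x|/4$ outside a finite set.

\medskip\noindent
\textit{Step 1: one station at a high level and the other at level zero.}
For $\{i,j\}=\{1,2\}$, let $\Omega_j=\{b_i=0,\ b_j>b^*\}$, and put
\[
u=\frac{q_i}{1-\lambda_i},
\qquad
\tau=u+m_i(u+h_j),
\qquad
R=\Big(1+2m_i+\frac32v_i\Big)u^2+(2m_i+3v_i)uh_j+v_ih_j^2.
\]
On $\Omega_j$, station $j$ sends with probability at most $2^{-b^*}$, and $|x|\ge2^{b^*}$. The following formulas hold on $\Omega_j$, with errors $O(2^{-b^*})$ for linear functions and $O(2^{-b^*}|x|)$ for quadratic ones:
\[
\begin{array}{lllll}
q_i>0:&\Delta u=-1,&\Delta q_j=\lambda_j,&\Delta h_j=1,&\Delta(h_j^2)=3h_j,\\[2pt]
q_i=0:&\Delta u=0,&\Delta q_j=\lambda_j,&\Delta h_j=2\lambda_i-1,&\Delta(h_j^2)=(4\lambda_i-1)h_j.
\end{array}
\]
Every other quadratic monomial in $u,q_j,h_j$ obeys the product rule, up to an error $O(1)$. In both cases it follows that $\Delta\tau=-1$ and $\Delta R=-2\tau$, up to the same errors. The only exception is when $\lambda_i\ge1/4$, where the last equality becomes $\Delta R\ge-2\tau$.

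Define the quadratic form
\[
F_j=A_j\big(q_j^2+2\lambda_jq_j\tau+\lambda_j^2R\big)+\omega\big(q_j\tau+R\big).
\]
When $\lambda_i<1/4$, the first bracket has drift zero and the second has drift $-q_j-(2-\lambda_j)\tau$, up to the errors above. The coefficient of $R$ is $a_j+\omega$, which is positive by \eqref{eq:match}. So when $\lambda_i\ge1/4$, and hence $\omega=-1$, the exception can only decrease $\omega\Delta F_j$. Since $q_j+\tau\ge|x|$ on $\Omega_j$, we conclude that
\begin{equation}
\label{eq:Fj}
\omega\Delta F_j\le-|x|+O(2^{-b^*}|x|)\qquad\text{on }\Omega_j.
\end{equation}

\medskip\noindent
\textit{Step 2: gluing the two forms.}
By \eqref{eq:match}, the coefficient of $q_i^2$ in $F_j$ is $A_i$. Hence
\[
F_j=A_1q_1^2+A_2q_2^2+\alpha_jq_1q_2+G_j,
\]
where $\alpha_j$ is a constant and $G_j$ is a linear combination of $h_jq_1$, $h_jq_2$ and $h_j^2$.

Consider the level process of two stations with unlimited queues. Let $\psi(b_1,b_2)$ be the probability that station $2$ succeeds only finitely often. This function is harmonic for that process. Suppose that $b_i\le1$ and $b_j>b^*$. As in Step~1 of Lemma~\ref{lem:capture}, the probability that $j$ ever sends while $b_i\ge1$ is at most $\sum_{k>b^*}2\cdot2^{-k}$. Outside this event, $j$ never succeeds and $i$ succeeds infinitely often. Therefore $\alpha=\alpha_1+(\alpha_2-\alpha_1)\psi$ equals $\alpha_j+O(2^{-b^*})$ at such levels. Put
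\[
F=A_1q_1^2+A_2q_2^2+\alpha(b_1,b_2)\,q_1q_2+G_1+G_2.
\]

When both queues are nonempty, the levels make one step of the unlimited process. Hence $q_1q_2\,\Delta\alpha=0$ in every state, and so $|\Delta F|\le C_1(1+|x|)$ everywhere for some constant $C_1$. On $\Omega_j$ we have $F-F_j=(\alpha-\alpha_j)q_1q_2+G_i$. The drift of the first term is $O(2^{-b^*}|x|)$, by the estimate on $\alpha$. The same holds for the second term, since $h_i$ moves from $0$ to $1$ with probability at most $2^{-b^*}$. Thus \eqref{eq:Fj} also holds with $F$ in place of $F_j$.

\medskip\noindent
\textit{Step 3: the remaining states.}
Let $B=Q\min(h_1,h_2)+6h_1h_2$. Its drift is $O(1+|x|)$ everywhere, and it is $O(2^{-b^*}|x|)$ on $\Omega_1\cup\Omega_2$.

Suppose now that $1\le b_i\le b_j$ and $b_j>b^*\ge6$. Then \eqref{eq:drift} gives $\Delta h_i\le-1/3$ and $\Delta h_j\le2^{-b_j}$. The product of the increments of $h_1$ and $h_2$ has mean one. Therefore
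\[
\Delta(h_1h_2)\le-\frac{h_j}3+2,
\qquad
\Delta\big(Q\min(h_1,h_2)\big)\le\Delta(Qh_i)\le-\frac Q3+h_i+2.
\]
It follows that $\Delta B\le-Q/3-h_j+14\le-|x|/3$ in these states.

Put $K=6C_1+3$, and fix $b^*$ large. Then $\omega F+KB$ has drift at most $-|x|/2$ outside $\cK$. On $\cK$, its drift is at most $-|x|/2+C_2(Q+1)$ for some constant $C_2$. Take $g$ from Lemma~\ref{lem:capture} with $\varepsilon=1/(8C_2)$. Since $g$ and the increments of $Q$ are bounded, $\Delta(Qg)=Q\,\Delta g+O(1)$. Hence
\[
L=\omega F+KB+C_2Qg
\]
satisfies $\Delta L\le-|x|/4$ outside a finite set $\mathcal F$, which we take to contain the empty state.

\medskip\noindent
\textit{Step 4: conclusion.}
If $\omega=1$, then $L\ge0$, and Foster's criterion gives strong stability.

Let $\omega=-1$, and suppose that the system is strongly stable. A visit of station $i$ to a level $b\ge1$ lasts a geometric time with mean $2^b$, independent of the arrivals during it. In expectation, it contributes at most $4^b$ to $\sum_th_i$ and at least $\lambda_i4^b/2$ to $\sum_tq_i$. Hence $\E_\pi[h_i]<\infty$, and so $\E_x\sum_{t<\cT}|X_t|<\infty$ for every $x\in\cX$.

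The backlog falls by at most one per slot, so $\sup_{t\le\cT}Q_t^2\le2\sum_{t<\cT}Q_t$. Also, the positive part of the increment of $h_i^2$ has conditional mean at most $3(1+h_i)$. It follows that $\sup_{t\le\cT}|X_t|^2$ is integrable. As $|L|=O(1+|x|^2)$, we may stop $L(X_t)$ at the hitting time of $\mathcal F$, and we obtain $L(x)\ge\min_{\mathcal F}L$ for all $x\in\cX$. But the states with $q_1=0$, $b_2=1$ and $q_2=k$ belong to $\cX$, and there $L=-A_2k^2+O(k)$. This is a contradiction.
\end{proof}

\subsection{Protocols that use the full channel (Theorem~\ref{thm:full})}

Both parts use one observation. After a collision every nonempty station has level at least one, so the next slot is idle with probability bounded away from zero.

\begin{proof}[Proof of Theorem~\ref{thm:full}(i)]
The observation gives $P\iota\ge\eta\chi$, where $\eta=(1-p_1)^n(1-\lambda)$. Put
\[
\kappa=\frac{1-\lambda}{2n},
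\qquad
A=1+\frac1\eta,
\qquad
V=Q+\kappa\sum_ih_i,
\qquad
R=\sum_i(1-\gamma_i)\rho_{b_i}.
\]
By \eqref{eq:drift} and $s=1-\iota-\chi$,
\[
\Delta\Big(V-\frac\iota\eta\Big)
\le\lambda-1+\iota+\chi+n\kappa-\kappa R+\frac\iota\eta-\chi
=-n\kappa+A\iota-\kappa R.
\]
Since $r=1$, by \eqref{eq:rho} we can choose $b^*$ with $\kappa\rho_b\ge2A$ for all $b>b^*$. As $1-\gamma_i\ge\iota$, we then have $A\iota\le\kappa R/2$ outside $\cK$. Take $g$ from Lemma~\ref{lem:capture} with $\varepsilon=n\kappa/(2A)$. For any constant $C_0$, the function $L=V-\iota/\eta+Ag+C_0$ satisfies
\begin{equation}
\label{eq:L}
\Delta L\le-\frac{n\kappa}2-\frac{\kappa R}2
\end{equation}
outside a finite set.

To control the mean backlog we pass to $L^2$. Let $M$ bound the one-step change of $L-\kappa\sum_ih_i$, and choose $C_0$ so that $L\ge V+2M$. If station $i$ succeeds, the squared increment of $L$ is at most
\[
\kappa h_i(\kappa h_i+2M)+M^2\le\kappa h_iL+M^2.
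\]
In any other slot it is at most $2M^2+2n\kappa^2\sum p_{b_i}^{-2}$, the sum being over the senders. Its mean is therefore at most
\[
\kappa RL+2M^2+2n\kappa^2\sum_i\frac1{p_{b_i}}.
\]
Since $1/p_b=h(b)/\rho_b=o(h(b))$, this equals $\kappa RL+o(L)$ as $L\to\infty$. Together with \eqref{eq:L}, we get $\Delta(L^2)\le-n\kappa L+o(L)$. Foster's criterion gives stability and $\E_\pi[L]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}(ii)]
Let $\lambda_i=\lambda/n$ with $1/2\le\lambda<1$. All constants below are independent of $\lambda$, and only those with a subscript $n$ depend on $n$. We will show that, starting from the empty state,
\begin{equation}
\label{eq:waste}
\frac1m\sum_{t<m}\E[\chi(X_t)]\ge\delta_n>0\qquad\text{for all }m\ge1.
\end{equation}
If $\lambda>1-\delta_n$, then $\E[Q_m]$ grows linearly in $m$. Since $Q_m\le nm$, the backlog is not tight, and the system is unstable.

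If $\inf_bp_b>0$, every station always sends with probability at least $\min(\inf_bp_b,1/(2n))$, and \eqref{eq:waste} is immediate. So assume that $p_b\to0$, and fix $a\in(0,1]$ with $b\,p_b\ge a$ for all $b\ge1$. Put
\[
Y=\sum_ib_i^3,
\qquad
Z=\sum_ib_i^2,
\qquad
W=\sum_ip_{b_i}b_i^2,
\qquad
f=\sum_{i:\,b_i\ge1}p_{b_i}.
\]
Collisions contribute at most $n+7W$ to $\Delta Y$. Successes contribute at most $-\iota\sum_ip_{b_i}b_i^3\le-a\iota Z$. Since a collision does not decrease $Z$, the nonnegative function $\tilde Y=Y-\frac a2\iota Z$ satisfies
\begin{equation}
\label{eq:Y}
\Delta\tilde Y\le n+7W-\frac a2\,\vartheta Z,
\qquad
\vartheta(x)=\iota(x)+\E_x\big[\iota(X_1);\ \text{collision}\big].
\end{equation}

We bound $\vartheta$ from below. If at least two stations have level $0$, a collision has probability at least $(2n)^{-2}$, and so $\vartheta\ge c_n>0$. Otherwise, let $\Pi=\prod_{i:\,b_i\ge1}(1-p_{b_i})$, so that $e^{-Cf}\le\Pi\le e^{-f}$ with $C$ depending only on $p_1$. If no nonempty station has level $0$, then $\iota\ge\Pi/2$. If one does, a collision has probability $1-\Pi$, and the following slot is idle with probability at least $(1-p_1)\Pi$. In either case $\vartheta\ge c(1-e^{-f})e^{-Cf}$. As $f\le n$, after adjusting the constants every state falls into one of two cases.
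\begin{itemize}
\item $\vartheta\ge c_n$. Since $p_b\to0$, we have $\frac a2\vartheta Z\ge14W-C_n$.
\item $\vartheta\ge cf$, and at least $n-1$ stations have a positive level. Since $p_b$ is nonincreasing, Chebyshev's sum inequality gives $fZ\ge(n-1)W$. Hence $\frac a2\vartheta Z\ge14W$ when $n$ is large.
\end{itemize}
By \eqref{eq:Y}, we obtain $\Delta\tilde Y\le n+C_n-7W$ everywhere. As $\tilde Y\ge0$ and $W\ge a\sum_ib_i$, the averages $\frac1m\sum_{t<m}\E\big[\sum_ib_i(t)\big]$ are bounded by a constant that depends on $n$ but not on $m$ or $\lambda$. By Markov's inequality there is $k_n$ such that, for at least half of the time on average, all levels are at most $k_n$. In such states $\chi\ge\min(p_{k_n},1/(2n))^2$. This proves \eqref{eq:waste}.
\end{proof}

\section{Possible further research}
\label{sec:future}

Our results do not cover the boundary cases $\theta=1$ and $\Theta=1$. They also do not distinguish null recurrence from transience when $\theta>1$. The cycle described after Theorem~\ref{thm:two} suggests that two stations remain recurrent slightly above the threshold, since recurrence should depend on the mean logarithm of the cycle multiplier and not on its mean.

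For $n\ge3$ and $r>1$, we have found the maximum throughput but not the whole stability region. Several stations can then wait at comparable high levels. The maximum used for Theorem~\ref{thm:max} and the sum used for Theorem~\ref{thm:two} no longer have the same drift, and a sharp criterion would have to account for the difference.

Finally, Corollary~\ref{cor:class} assumes regularity. It would be interesting to classify all nonincreasing send sequences, including those with long plateaus separated by large drops.

\begin{thebibliography}{99}

\bibitem{AGM}
H.~Al-Ammal, L.~A. Goldberg, and P.~MacKenzie.
\newblock An improved stability bound for binary exponential backoff.
\newblock {\em Theory of Computing Systems}, 34:229--244, 2001.

\bibitem{Aldous}
D.~J. Aldous.
\newblock Ultimate instability of exponential back-off protocol for acknowledgment-based transmission control of random access communication channels.
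\newblock {\em IEEE Transactions on Information Theory}, 33(2):219--223, 1987.

\bibitem{ACJL}
M.~Altamirano, R.~Cortez, M.~Jonckheere, and L.~Leskel\"a.
\newblock Persistence in a large network of locally interacting neurons.
\newblock arXiv preprint, 2021.

\bibitem{BB}
L.~Barletta and F.~Borgonovo.
\newblock Stability and instability conditions for slotted {Aloha} with exponential backoff.
\newblock arXiv:1702.00991, 2017.

\bibitem{BC}
F.~Borgonovo and M.~Cesana.
\newblock On stability and maximum throughput of exponential backoff mechanisms with two users.
\newblock In {\em Proceedings of PM2HW2N}, 2008.

\bibitem{CMB}
R.~Combes, F.~Mathieu, and T.~Bonald.
\newblock Exponential backoff: meta-stability and implicit admission control.
\newblock arXiv:2609.37073, 2026.

\bibitem{GL}
L.~A. Goldberg and J.~Lapinskas.
\newblock The instability of all backoff protocols.
\newblock arXiv:2602.21315, 2026.

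\bibitem{GGMM}
J.~Goodman, A.~G. Greenberg, N.~Madras, and P.~March.
\newblock Stability of binary exponential backoff.
\newblock {\em Journal of the ACM}, 35(3):579--602, 1988.

\bibitem{HLR}
J.~H{\aa}stad, T.~Leighton, and B.~Rogoff.
\newblock Analysis of backoff protocols for multiple access channels.
\newblock {\em SIAM Journal on Computing}, 25(4):740--774, 1996.

\bibitem{MB}
R.~M. Metcalfe and D.~R. Boggs.
\newblock Ethernet: distributed packet switching for local computer networks.
\newblock {\em Communications of the ACM}, 19(7):395--404, 1976.

\bibitem{MT}
S.~Meyn and R.~L. Tweedie.
\newblock {\em Markov Chains and Stochastic Stability}.
\newblock Cambridge University Press, second edition, 2009.

\end{thebibliography}

\end{document}
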